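# A short proof, and a correction, of the classification of 2-tuple regular finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner classified the finite 2-tuple regular groups and deduced that they are ultrahomogeneous. We give a much shorter proof, with fewer prerequisites and no computer calculation. We also show that one entry of the list, $\mathrm{SL}(2,5)$, must be deleted.

## 1. Introduction

All groups are finite. For tuples in a group $G$, write $(a_1,\dots,a_k)\equiv(b_1,\dots,b_k)$ if $a_i\mapsto b_i$ defines an isomorphism between the subgroups they generate. The group $G$ is *$k$-ultrahomogeneous* if every such isomorphism extends to an automorphism, and *ultrahomogeneous* if this holds for all $k$. It is *$\ell$-tuple regular* if for all $\ell$-tuples $\mathbf a\equiv\mathbf b$ there is a bijection $\Psi\colon G\to G$ with $(\mathbf a,g)\equiv(\mathbf b,\Psi(g))$ for all $g$.

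Let $G_{64}$ be a Sylow 2-subgroup of $\mathrm{PSU}(3,4)$:
$$G_{64}=\{(x,y)\in\mathbb F_{16}^2: y+y^4=x^5\},\qquad (x,y)(x',y')=(x+x',\,y+y'+xx'^4).$$
Let $G_{192}=G_{64}\rtimes C_3$ with nontrivial action. It is unique up to isomorphism, by §6.

**Theorem.** *For a finite group $G$ the following are equivalent.*

* (a) *$G$ is $\ell$-tuple regular for some $\ell\ge2$.*
* (b) *$G$ is $k$-ultrahomogeneous for some $k\ge2$.*
* (c) *$G$ is ultrahomogeneous.*
* (d) *$G=A\times B$, where $|A|$ and $|B|$ are coprime, $A$ is abelian with homocyclic Sylow subgroups, and $B$ is one of:*
  * *$1$, $Q_8$, $G_{64}$, $A_4$, $\mathrm{SL}(2,3)$, $G_{192}$, or $C_3^2\rtimes Q_8$ with faithful action;*
  * *$N\rtimes C_{2^n}$, where $N$ is abelian of odd order with homocyclic Sylow subgroups and a generator of $C_{2^n}$ inverts $N$;*
  * *$A_5\cong\mathrm{PSL}(2,5)$ or $\mathrm{PSL}(2,7)$.*

### Previous work and the correction

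Finite ultrahomogeneous groups were classified by Cherlin and Felgner [CF1, CF2] and by Li [L]. The theorem combines the two main theorems of Brenner [B], with one change. Her list also allows $B=\mathrm{SL}(2,5)$, for whose ultrahomogeneity she refers to [CF2].

However, **$\mathrm{SL}(2,5)$ is not 2-tuple regular**. The matrices $x=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $t=\mathrm{diag}(2,3)$ generate the maximal subgroup $\langle x,t\mid x^5=t^4=1,\ x^t=x^{-1}\rangle$, so $(x,t)\equiv(x,t^{-1})$. Extending this isomorphism to one more element would give an automorphism of $\mathrm{SL}(2,5)$ that fixes $x$ and inverts $t$. It would have even order. But the stabilizer of $x$ in $\mathrm{Aut}(\mathrm{SL}(2,5))\cong S_5$ has order 5.

### What is new

The proof in [B] is the only earlier one I know. It uses Hering's classification of transitive linear groups, Glauberman's $Z^*$-theorem, Griess's theorem on central involutions, Mihăilescu's theorem, generator bounds for $p$-groups, $\frac32$-generation of simple groups, GAP, and the Cherlin–Felgner classification. We use none of these. The main simplifications are as follows.

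* One linear-algebra argument, valid for all primes, replaces the analysis of the power structure of $p$-groups (Lemma 2).
* A short argument on planes replaces the inspection of transitive linear groups (Lemma 5).
* Simple sections are treated once (Lemma 1), and Itô's theorem with the observation above excludes all their proper covers.

Like [B], we depend on the classification of finite simple groups, but only through (F1) below. A stronger form of (F1), for quasisimple groups, is quoted in [B].

Several ideas come from [B] and are reproved here: closed subgroups with (C1) and (C2), multiplying elements of different components, observation (L), and absorbing a central element into a generator. The count in Lemma 3 follows [CF1, Lemma 17], as adapted in [B].

### Quoted results

**(F1)** Every nonabelian simple group $S$ is 2-generated [AG]. If $\mathrm{Aut}(S)$ is transitive on the elements of each order, then by [Z, Theorem 3.1] $S$ belongs to
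$$\mathcal S=\{A_5,\ A_6,\ \mathrm{PSL}(2,7),\ \mathrm{PSL}(2,8),\ \mathrm{PSL}(3,4)\}.$$
We use standard facts about these five groups [At]. In particular, each has order divisible by 6, one class of involutions, and only elements of prime power order.

**(F2)** (Itô [H, IV.5.5].) If all elements of order $p$, and of order 4 when $p=2$, are central, then the group has a normal $p$-complement.

**(F3)** For an odd prime $p$, a noncentral normal subgroup of $\mathrm{GL}(2,p)$ contains $\mathrm{SL}(2,p)$, unless $p=3$ and it is $Q_8$.

We also use textbook results, such as the Chevalley–Warning theorem and the fact that a 2-group with one involution is cyclic or generalized quaternion.

Clearly (c)⇒(b)⇒(a), and (a) implies 2-tuple regularity by repeating entries. From now on *regular* means 2-tuple regular. In §§2–5, $G$ is regular, and we prove (d) by induction on $|G|$. In §6 we prove (d)⇒(c).

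## 2. Closed subgroups

Call a property of tuples *invariant* if it depends only on their $\equiv$-class. For a single element, this means that it depends only on the order.

If $P(a,b,c)$ is invariant, then by regularity the number of $c$ satisfying it depends only on the class of $(a,b)$. The same holds with one variable fewer. In particular, **quantifying an invariant property of at most three elements gives an invariant property**.

A subgroup is *closed* if membership in it is invariant. Write $\mathrm{Aut}_G(V)$ for the group of automorphisms of a subgroup $V$ induced by $N_G(V)$.

**(C1)** Closed subgroups are normal and regular. Normal Hall subgroups are closed. So are intersections, centralizers and closed subgroups of closed subgroups. All of this is immediate from the definitions and the principle above.

**(C2)** If $K$ is closed, then elements of equal order in $G/K$ have preimages of equal order.

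Indeed, let $p^k$ be the largest order of a $p$-element of $K$. A $p$-element whose image has order $p^i>1$ has order $p^{k+i}$. So it suffices to choose preimages whose orders involve no extra primes.

**(C3)** If $G=K\rtimes T$ with $K$ closed, then $T$ is regular.

Indeed, the class of $(a,b,c)$ determines that of $(aK,bK,cK)$. For $a,b\in T$, count the $c\in G$ giving each class in $G/K$, and divide by $|K|$.

**(C4)** An isomorphism $V\to V'$ of 2-generated subgroups carries $\mathrm{Aut}_G(V)$ onto $\mathrm{Aut}_G(V')$. In particular, $\mathrm{Aut}_G(V)\trianglelefteq\mathrm{Aut}(V)$.

Indeed, the isomorphism extends to $\langle V,g\rangle$ for each $g\in N_G(V)$, and likewise for its inverse.

**Lemma 1.** *Let $K$ be closed and $\bar G=G/K$.*

1. *If $O_p(\bar G)\ne1$, then $\{x:x^p\in K\}$ is a closed subgroup with elementary abelian image.*
2. *A nonabelian simple subnormal subgroup $S$ of $\bar G$ has closed preimage and belongs to $\mathcal S$.*

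*Hence, if $K<G$, there is a closed $M>K$ such that $M/K$ is elementary abelian or in $\mathcal S$.*

*Proof.* By (C2), a property of elements of $\bar G$ whose pullback to $G$ is invariant depends only on the order in $\bar G$.

(1) Take $z\in Z(O_p(\bar G))$ of order $p$. It commutes with its conjugates, so every element of order $p$ commutes with its own conjugates and therefore lies in $O_p(\bar G)$. Thus $z$ commutes with all elements of order $p$. This property also passes to every element of order $p$, which proves (1).

(2) A subgroup $T\cong S$ is subnormal exactly when each conjugate of $T$ equals $T$ or centralizes $T$. So "$\langle\bar a,\bar b\rangle$ is a subnormal copy of $S$" is an invariant property of $(a,b)$. As $S$ is 2-generated, lying in a subnormal copy of $S$ depends only on the order of an element.

Suppose $T\ne S$ is such a copy, and take $s\in S$ and $t\in T$ of the same order $>1$. Then $st$ has that order too, and centralizes neither $S$ nor $T$. But every subnormal copy centralizes $S$ or $T$, a contradiction. So $S$ is the only copy, and its preimage $M$ is closed.

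Let $S=\langle\bar a,\bar b\rangle$, and let $x,x'\in M$ have equal order. Extending twice gives $(x,a,b)\equiv(x',a',b')$ in $M$. This induces an automorphism of $S$ taking $\bar x$ to $\bar x'$. Now apply (C2) and (F1). ∎

## 3. The structure of $O_p(G)$

In §§3–4, let $Q=O_p(G)\neq1$ have exponent $p^e$. For $0\le k\le e$ put $\Omega_k=\{x\in G:x^{p^k}=1\}$, and put $E=\Omega_1$.

By Lemma 1(1) and induction on $k$, each $\Omega_k$ is a closed subgroup and $\Omega_k/\Omega_{k-1}$ is elementary abelian. Hence $\Omega_e=Q$. We treat elementary abelian groups as vector spaces when convenient.

Some element of order $p^k$ is central in $Q$ modulo $\Omega_{k-1}$, so all are. That is, $[\Omega_k,Q]\le\Omega_{k-1}$. Likewise, by invariance, every element of $Q$ is a power of an element of order $p^e$. So $Q$ is homocyclic if it is abelian.

For a $p$-element $x\ne1$ centralizing $E$, let $E_x$ be the line $\langle x\rangle\cap E$. All pairs $(x,v)$ with $v\in E\setminus E_x$ are equivalent. Therefore:

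**(L)** *A subspace of $E$ defined by an invariant property of $(x,v)$ is $0$, $E_x$ or $E$.*

**Lemma 2.** *Either $Q$ is homocyclic and $C_G(Q)=C_G(E)$, or $Q$ is nonabelian of exponent 4.*

*Proof.* Let $H=C_G(E)\ge Q$. If $H$ centralizes $Q$, we are done. Otherwise take $j\geq 2$ least with $[\Omega_j,H]\ne1$, so that $\Omega_{j-1}\le Z(H)$. For $y\in\Omega_j$ and $x\in Q$, the commutator $[y,x]$ is central in $H$, so
$$[y,x^p]=[y,x]^p=[y^p,x]=1.\tag{1}$$

Put $d=p^{j-1}$. On $\Omega_j$ we have $(yz)^d=y^dz^d[z,y]^{d(d-1)/2}$. So $y\mapsto y^d$ is a homomorphism, unless $d=2$ and $\Omega_2$ is nonabelian. In that case (1) shows that not every element of $\Omega_2$ is a square in $Q$, so $e=2$ and we are done.

Otherwise $y\mapsto y^d$ induces a $G$-isomorphism $\Omega_j/\Omega_{j-1}\to E$. Thus $[\Omega_j,H]\le\Omega_{j-1}$, and (1) holds for all $x\in H$. The formula
$$T_x(y^d)=[y,x]\qquad(y\in\Omega_j)$$
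therefore defines a nonzero homomorphism $x\mapsto T_x$ from $H$ to the additive group $\mathrm{End}(E)$.

Let $x$ be a $p$-element with $T_x\ne0$. Then $x\notin\Omega_{j-1}$, so $\langle x\rangle$ contains an element of order $p^j$, and $T_x$ kills $E_x$. Hence the kernel and image of $T_x$ are nonzero and proper. By (L), both equal $E_x$, so $\dim E=2$. Since $T_g$ depends only on the $p$-part of $g$, every $T_g$ is singular.

By invariance there is an $x'$ of the same order as $x$ with $E_{x'}\ne E_x$. Since $H$ and $C_G(\Omega_j)$ are closed, $x'\in H$ and $T_{x'}\ne0$. Then $T_{xx'}=T_x+T_{x'}$ interchanges the lines $E_x$ and $E_{x'}$. So it is invertible, a contradiction. ∎

**Lemma 3.** *If $Q$ is nonabelian, then $Q\cong Q_8$ or $G_{64}$.*

*Proof.* Since $Z(Q)$ is closed, $Z(Q)=E$. Put $W=Q/E$, $n=\dim W$ and $m=\dim E$. Squaring gives a quadratic map $q\colon W\to E$ with no nontrivial zero. Its polar form $\beta(x,y)=q(x+y)+q(x)+q(y)$ is the commutator map.

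By Chevalley–Warning, $n\le2m$. By regularity, the fibres of $q$ over nonzero vectors have equal size, so $2^m-1$ divides $2^n-1$. Hence $n=m$ or $n=2m$.

Suppose $n=m$, so that $q$ is bijective. For $x\ne0$, the map $\beta(x,\cdot)$ is nonzero and kills $x$. By (L), its image is $\{0,q(x)\}$. But $\beta(x,y)=q(x)$ gives $q(x+y)=q(y)$, a contradiction.

Thus $n=2m$. Fix any $a\ne0$ in $E$ and put $X=q^{-1}(a)$, so $|X|=2^m+1$. If $m=1$, then $Q\cong Q_8$ and $X=W\setminus\{0\}$.

Let $m\ge2$. Colour each edge $xy$ of the complete graph on $X$ by $\beta(x,y)=q(x+y)\ne0$. By regularity, colour $a$ has constant valency $s$, and all other colours have the same constant valency $r$. So
$$2^m=s+r(2^m-2),$$
and $r$ is even because $|X|$ is odd. If $r=0$, then $X\cup\{0\}$ is a subspace of size $2^m+2$, which is impossible. Hence $m=r=2$ and $s=0$. The two colours $b,c\ne a$ thus form a pentagon and the complementary pentagram.

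On a sum of one or four distinct elements of $X$, the value of $q$ is $a$. On a sum of two or three it is $b$ or $c$, and on the sum of all five it is $0$. So any four elements of $X$ form a basis of $W$. The squares and commutators of their lifts are prescribed, and these determine $Q$. The same configuration occurs in $G_{64}$, where $W=\mathbb F_{16}$, $q(x)=x^5$ and $X$ is the set of fifth roots of unity. ∎

We keep this notation for nonabelian $Q$, and record two consequences.

**(N1)** The set $X$ spans $W$ and has sum $0$. An element of $G$ fixing two points of $X$ acts trivially on $W$. (For $G_{64}$, it fixes $a$ and one colour, so it induces a symmetry of the pentagon with two fixed vertices.)

**(N2)** If $g$ acts trivially on $W$, then it acts trivially on $E=q(W)$, so $g^2$ centralizes $Q$.

## 4. The action on $O_p(G)$

**Lemma 4.** *If $p=2$ and $Q\not\le Z(G)$, then $Q$ is a Sylow subgroup of $G$.*

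*Proof.* Otherwise there is an element $g$ of order $2^{e+1}$. Let $w\neq0$ be the image of $g^2$ in $W=Q/\Omega_{e-1}$. It suffices to write $w=y+y^g$ with $y\in W$. For then a lift $\tilde y$ satisfies $(g\tilde y)^2\in\Omega_{e-1}$, so $g\tilde y\in Q$, which is absurd.

If $Q$ is nonabelian, then $g$ acts on $W$ as an involution, by (N2). Take $a=q(w)$. By (N1), $g$ pairs off the points of $X\setminus\{w\}$. Their sum is $w$, so $w$ has the required form.

If $Q$ is abelian, then $C_G(E)=C_G(Q)<G$. So $E$ is noncyclic, and $C_G(E)$ satisfies (d) by induction. A group in (d) with a central four-group has a normal Sylow 2-subgroup. Hence $Q$ is Sylow in $C_G(E)$, and $g$ acts on $E$ as an involution.

Thus $I=\{v+v^g:v\in E\}$ is a nonzero subspace of $C_E(g)$. It contains the involution $u$ of $\langle g\rangle$: if $v\in I\setminus\{0,u\}$, then $(g,v)\equiv(g,u+v)$, so $u+v\in I$. The power map is a $G$-isomorphism $W\to E$ taking $w$ to $u$, so again $w$ has the required form. ∎

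**Lemma 5.** *Let $\Lambda=\mathrm{Aut}_G(E)$. Then $\Lambda\le\{\pm1\}$, or $|E|=4$ and $|\Lambda|=3$, or $|E|=9$ and $\Lambda\cong Q_8$. In the last two cases, $Q=E$ if $Q$ is abelian.*

*Proof.* If $x$ acts on $E$ as a scalar $\lambda$, then by invariance so does $x^{-1}$, whence $\lambda=\pm1$. The elements acting as scalars form a closed subgroup $K$. Assume $K<G$, take $M$ from Lemma 1, and put $\Delta=\mathrm{Aut}_M(E)$.

For any $g\in M\setminus K$ there is a $u\in E$ with $u,u^g$ independent. For all independent $v,w\in E$, regularity gives $g'\in M$ with
$$(u,u^g,g)\equiv(v,w,g').\tag{2}$$
Hence $\Delta$ is transitive on the nonzero vectors.

*Suppose $|M/K|$ is odd.* Then $M/K$ is abelian, and so is $\Delta$, being a central extension of it by a group of order at most 2. By Schur's lemma we may identify $E$ with a field $\mathbb F_{p^n}$, $n\geq2$, on which $\Delta$ acts by multiplications.

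In (2), $g'$ multiplies by $w/v$. It satisfies the minimal polynomial of $g$, since that polynomial gives a group relation between $u$ and $g$. So all $p^n-p$ elements outside $\mathbb F_p$ are roots of one polynomial of degree at most $n$. This forces $p^n=4$, and then $|\Lambda|=3$ by Lemma 4.

*Suppose $|M/K|$ is even.* Then $p$ is odd, by Lemma 4. We first note that
$$-1\in\Lambda\quad\Longrightarrow\quad p\nmid|\Lambda|.\tag{3}$$
Otherwise some $x\in G$ of order divisible by $p$ has a power acting as $-1$, although $x$ centralizes $\langle x\rangle\cap E\neq1$.

It follows that $\Delta$ has no element of order $2p$. If $-1\in\Delta$, this is (3). If not, then $\Delta\cong M/K$, whose elements have prime power order.

Choose $g\in M\setminus K$ with $g^2\in K$, inducing an involution on $E$ if possible. It acts as a nonscalar map on a plane $V=\langle u,u^g\rangle$. The group $\mathrm{Aut}_M(V)$ is a section of $\Delta$, whereas $\mathrm{SL}(2,p)$ has elements of order $2p$. By (C4) and (F3), $p=3$ and $\mathrm{Aut}_M(V)\cong Q_8$.

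The only involution of this $Q_8$ is scalar. By the choice of $g$, the only involution of $\Delta$ is therefore $-1$. Now (3) gives $3\nmid|\Lambda|$, so $M/K$ is an elementary abelian 2-group. Thus $\Delta$ is nonabelian of exponent 4 with one involution, that is, $\Delta\cong Q_8$. Transitivity gives $|E|=9$, and then $\Lambda\cong Q_8$ by (C4) and (F3).

Finally, suppose in either case that $Q$ is abelian and has an element $y$ of order $p^2$. Choose $g$ with $\langle y,y^g\rangle\cong C_{p^2}^2$. Then $(y,y^g)\equiv(y,y^gv)$ for all $v\in E$, so $y$ has at least $|E|$ conjugates. This contradicts $|G:C_G(Q)|=|\Lambda|<|E|$. ∎

**Lemma 6.** *Let $Q$ be nonabelian. Then $QC_G(Q)$ is the kernel of the action of $G$ on $W$ if $Q\cong Q_8$, and on $E$ if $Q\cong G_{64}$. Its index is 1 or 3.*

*Proof.* By Lemma 4 and (N2), $QC_G(Q)$ has odd index and is the kernel on $W$. It remains to show, for $G_{64}$, that an element $g$ of odd order centralizing $E$ is trivial on $W$.

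If it is not, then it rotates the pentagon. So $\beta(x,x^g)$ has a constant value, say $b$, for $x\in X$. The group $\langle ga,b\rangle=\langle g\rangle\times E$ has an automorphism fixing $g$ and $a$ and sending $b$ to $c$. Extending it to a lift of a point of $X$ gives $x'\in X$ with $\beta(x',x'^g)=c$, a contradiction. ∎

By Lemmas 2–6, each $Q=O_p(G)$ satisfies one of the following.

* (i) $G=QC_G(Q)$.
* (ii) $p$ is odd, and $G/C_G(Q)$ has order 2 and acts by inversion.
* (iii) $Q\cong C_3^2$ and $G/C_G(Q)\cong Q_8$.
* (iv) $Q$ is a Sylow subgroup isomorphic to $C_2^2$, $Q_8$ or $G_{64}$, and $|G:QC_G(Q)|=3$.

In (ii) we used that an involutory automorphism inverting $E$ is fixed-point-free on $Q$, and so inverts $Q$.

## 5. Regular groups satisfy (d)

Let $F=D\times O_2(G)$ be the Fitting subgroup. Here $D$ is abelian of odd order with homocyclic Sylow subgroups. The subgroup $C=C_G(F)=\bigcap_pC_G(O_p(G))$ is closed.

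### Case 1: $C$ is abelian

Then $C\le F$, so $G/F$ embeds in $\prod_p G/O_p(G)C_G(O_p(G))$.

*Suppose (iv) does not occur.* Then $G=D\rtimes T$ with $T$ a 2-group. By (C3) and §3, $T$ is homocyclic, $Q_8$ or $G_{64}$. For odd $p$, the subgroup $C_T(O_p(G))$ is closed in $T$, so it is one of the subgroups $\Omega_k$ of $T$. Hence (ii) forces $T$ to be cyclic, and (iii) forces $T\cong Q_8$. If neither occurs, then $G=D\times T$. In each case, splitting off the central Sylow subgroups gives (d).

*Suppose (iv) occurs*, and put $Q=O_2(G)$. Then $D$ is central and $|G:F|=3$. So $G=Q\rtimes R$ with $|R:D|=3$. The group $R$ is abelian and regular, so its Sylow subgroups are homocyclic. Since $D=C_R(Q)$ is closed of index 3 in $R$, the Sylow 3-subgroup of $R$ is cyclic, say $\langle h\rangle$. Thus $G=A\times Q\langle h\rangle$ with $A$ as in (d).

We show that the central element $z=h^3$ is trivial. Let $V=Q$ if $Q\cong Q_8$, and $V=Z(Q)$ otherwise. By Lemmas 5 and 6, $h$ permutes the three nonzero elements of $V/\Phi(V)$ cyclically. So $V=\langle a,b\rangle$ with $b=a^h$.

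The group $\langle az,b\rangle=V\times\langle z\rangle$ has an automorphism fixing $V$ pointwise and inverting $z$. Extending it to $h$ gives a 3-element $h'$ with $a^{h'}=b$ and $h'^3=z^{-1}$. The first equation gives $h'\in Qh^i$ with $i\equiv1\pmod3$. The second then gives $z^{i+1}=1$, so $z=1$. Hence $Q\langle h\rangle$ is $A_4$, $\mathrm{SL}(2,3)$ or $G_{192}$.

### Case 2: $C$ is nonabelian

Apply Lemma 1 to $Z(C)<C$. The resulting quotient $M/Z(C)$ is nonabelian, since otherwise $M$ is nilpotent and $M\le F\cap C\le Z(C)$. So we may choose a closed subgroup $L$ that is minimal subject to $S=L/Z(L)\in\mathcal S$. Put $Z=Z(L)$, which is closed.

If $Z$ had an element of odd prime order or of order 4, then (F2) would give a proper normal $p$-complement of $L$. This would be closed and would map onto $S$, contrary to minimality. So $Z$ is an elementary abelian 2-group.

If $S=A_6$, a Sylow 3-subgroup $V\cong C_3^2$ of $L$ has $\mathrm{Aut}_L(V)\cong C_4$, as in $A_6$. This contradicts (C4) and (F3).

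*We claim that $Z=1$.* Otherwise $Z$ contains all involutions, so the elements of order 4 in $L$ are the preimages of the involutions of $S$. They are conjugate modulo $Z$, so they all have the same square. By invariance every involution is a square, so $L$ has just one involution. The Sylow 2-subgroups of $S$ are therefore cyclic or dihedral, and $S$ is $A_5$ or $\mathrm{PSL}(2,7)$.

Let $H<L$ be the preimage of a maximal subgroup $D_{10}$ or $S_4$, respectively. Every subgroup of even order contains $Z$, so $H$ is 2-generated and $L$ is perfect. Take a nontrivial homomorphism $\chi\colon H\to Z$ with $\chi(Z)=1$.

By regularity and the maximality of $H$, the automorphism $x\mapsto x\chi(x)$ of $H$ extends to an automorphism $\alpha$ of $L$. The centralizer of $H/Z$ in $\mathrm{Aut}(S)$ is trivial (see the table in §6), so $\alpha$ is trivial on $S$. Then $x\mapsto x^{-1}\alpha(x)$ is a nontrivial homomorphism $L\to Z$. This contradicts perfectness and proves the claim.

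Thus $L=S$. Two more groups can be excluded.

* In $\mathrm{PSL}(3,4)$, the centre of a Sylow 2-subgroup is a four-group $V$ with $|\mathrm{Aut}_L(V)|$ odd. The normal four-group $V'$ of $S_4<\mathrm{PSL}(3,2)<L$ has $\mathrm{Aut}_L(V')\cong S_3$. This contradicts (C4).
* In $\mathrm{PSL}(2,8)$, let $u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. The six pairs $(u(1),u(s))$ with $s\notin\mathbb F_2$ are equivalent. The elements conjugating $u(1)$ to $u(s)$ are triangular and act on $u(\mathbb F_8)$ as multiplication by $s$. As in Lemma 5, all six values of $s$ would be roots of one cubic.

So $L$ is $A_5$ or $\mathrm{PSL}(2,7)$. The closed subgroups $L$ and $A=C_G(L)$ intersect trivially, so their orders are coprime. In particular $|A|$ is odd, and by induction $A$ is abelian with homocyclic Sylow subgroups.

If $G\ne A\times L$, then $G/A\cong\mathrm{Aut}(L)$ is $S_5$ or $\mathrm{PGL}(2,7)$. Each has an involution outside $L$, which lifts to an involution of $G$ outside $L$. This is impossible because $L$ is closed. So $G=A\times L$, and (d) holds. ∎

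## 6. The groups in (d) are ultrahomogeneous

We must extend each embedding $\varphi\colon H\to G$ of a proper subgroup $H$ to an automorphism. Subgroups and embeddings split along coprime direct products, so we treat the factors separately.

**Homocyclic $p$-groups.** By choosing complements in $\Omega_1(G)$, extend $\varphi$ injectively to $H\Omega_1(G)$. If $G$ has exponent $p^e$, it is an injective $\mathbb Z/p^e$-module, so $\varphi$ extends to an endomorphism of $G$. This is injective on $\Omega_1(G)$, hence bijective.

**The groups $N\rtimes C_{2^n}$.** Write $H=(H\cap N)\langle y\rangle$ with $y$ a 2-element. Extend $\varphi|_{H\cap N}$ to $\alpha\in\mathrm{Aut}(N)$. Write $y=s^{2^i}$ and $\varphi(y)=s'^{2^i}$ with $s,s'$ of order $2^n$. Both $s$ and $s'$ invert $N$, so $\alpha$ and $s\mapsto s'$ define the required automorphism.

**Six small groups.** In the table, $\Gamma$ acts naturally on $G$ and is transitive on the elements of each order. This handles cyclic $H$. Each noncyclic proper subgroup $H$ is listed with the triple (number of subgroups isomorphic to $H$, $|\mathrm{Aut}(H)|$, $|C_\Gamma(H)|$).

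| $G$ | $\Gamma$ | noncyclic proper subgroups |
|---|---|---|
| $Q_8$ | $S_4$ | none |
| $A_4$ | $S_4$ | $C_2^2$ (1, 6, 4) |
| $\mathrm{SL}(2,3)$ | $\mathrm{PGL}(2,3)$ | $Q_8$ (1, 24, 1) |
| $C_3^2\rtimes Q_8$ | $\mathrm{AGL}(2,3)$ | $S_3$ (12, 6, 6); $Q_8$ (9, 24, 2); $C_3^2$ (1, 48, 9); $C_3^2\rtimes C_2$ (1, 432, 1); $C_3^2\rtimes C_4$ (3, 144, 1) |
| $A_5$ | $S_5$ | $C_2^2$ (5, 6, 4); $S_3$ (10, 6, 2); $D_{10}$ (6, 20, 1); $A_4$ (5, 24, 1) |
| $\mathrm{PSL}(2,7)$ | $\mathrm{PGL}(2,7)$ | $C_2^2$ (14, 6, 4); $S_3$ (28, 6, 2); $D_8$ (21, 8, 2); $A_4$ and $S_4$, each (14, 24, 1); $C_7\rtimes C_3$ (8, 42, 1) |

Each triple has product $|\Gamma|$. So there are exactly $|\Gamma:C_\Gamma(H)|$ embeddings of $H$, and all of them come from $\Gamma$.

**The group $U=G_{64}$.** Here $E=\mathbb F_4$, $W=\mathbb F_{16}$ and $q(x)=x^5$. Let $\Gamma$ be the group of the 60 automorphisms
$$(x,y)\mapsto(\lambda x^\sigma,\lambda^5y^\sigma),\qquad\lambda\in\mathbb F_{16}^\times,\quad\sigma\in\mathrm{Aut}(\mathbb F_{16}).$$
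We adjust $\varphi$ by elements of $\Gamma$. Since $\Gamma$ induces $\mathrm{Aut}(E)$, we may assume that $\varphi$ fixes $H\cap E$ pointwise. The induced map $\bar\varphi$ on $\bar H=HE/E$ then preserves $q$ and $\beta$.

If $\bar H\ne0$, pick $0\neq x\in\bar H$. After multiplying by a fifth root of unity, $\bar\varphi(x)=x$. For $y\in\bar H$, the elements $y/x$ and $\bar\varphi(y)/x$ have the same norm $q(y)/q(x)$ and trace $\beta(x,y)/q(x)$ over $\mathbb F_4$. So $\bar\varphi(y)$ is $y$ or $x^{-3}y^4$. A group is not a union of two proper subgroups, so one formula holds throughout $\bar H$. Both come from elements of $\Gamma$ that are trivial on $E$, so we may assume that $\bar\varphi$ is the identity.

Now $\varphi(g)=g\chi(\bar g)$ for a homomorphism $\chi\colon\bar H\to E$. Extending $\chi$ to $W$ extends $\varphi$ to $U$.

For $H=U$ this argument gives $\mathrm{Aut}(U)=\mathrm{Hom}(W,E)\rtimes\Gamma$. Its Sylow 3-subgroups have order 3, so $G_{192}$ is unique.

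**The group $G_{192}=U\rtimes\langle h\rangle$.** Take for $h\in\Gamma$ a multiplication of order 3. The subgroup $J\le\mathrm{Hom}(W,E)$ centralizing $h$ consists of the 16 maps with $\chi(\mu x)=\mu^2\chi(x)$ for $\mu\in\mathbb F_4$. As $h$ fixes no nonzero element of $\mathrm{Inn}(U)\cong W$, comparing orders gives $\mathrm{Hom}(W,E)=J\times\mathrm{Inn}(U)$. Both $J$ and $\Gamma$ normalize $\langle h\rangle$, so every automorphism of $U$ extends to $G_{192}$. This handles $H\le U$.

Otherwise, by Sylow's theorem and because some element of $\Gamma$ inverts $h$, we may assume $h\in H$ and $\varphi(h)=h$. The proper $h$-invariant subgroup $H\cap U$ is $1$, $E$ or the preimage of an $\mathbb F_4$-line of $W$. So $H=\langle h,y\rangle$ for some $y\in U$.

The multiplications in $\Gamma$ are transitive on $E\setminus\{0\}$ and on $W\setminus\{0\}$, and $J$ is transitive on each nontrivial coset of $E$. All these automorphisms fix $h$. Hence some automorphism fixes $h$ and sends $y$ to $\varphi(y)$. This completes the proof of the theorem. ∎
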